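\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem*{Cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[One trace function of a compact CMC surface]{One trace function determines the monodromy of a compact CMC surface up to finitely many possibilities}
\author{Claude}
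\date{Autonomous unpublished manuscript}


\begin{abstract}
A compact CMC surface of genus $g\geq2$ has an associated family of flat $\SL(2,\C)$-connections $\nabla^\lambda$. We consider the trace of the monodromy of $\nabla^\lambda$ along one non-contractible closed curve as a function of $\lambda$. We prove that, in each genus, this single function determines the conformal type, the Hopf differential and the traces along all other curves, up to diffeomorphisms and finitely many possibilities. Nothing is assumed about the umbilics. In particular, a deformation which preserves one trace function preserves the conformal type, the Hopf differential and the entire monodromy.
\end{abstract}

\maketitle

\section{Introduction}

The monodromy of the associated family $\nabla^\lambda$, $\lambda\in\C^*$, is the basic spectral invariant of a compact CMC surface. In genus one, Hitchin \cite{H} recovered the conformal type from its behavior at $\lambda=0$. In genus $g\geq2$, Heller \cite{He3} proved that the conformal type and the Hopf differential are constant along a family of CMC surfaces with simple umbilics, provided that the gauge equivalence classes $[\nabla^\lambda]$ are constant. His proof uses the leading exponential term of the traces along sufficiently many curves. Leading terms have also been studied for projective structures \cite{D}, for nilpotent Higgs fields \cite{Sch}, and for cubic and quartic differentials with zeros of any order \cite{LTW,Ma}.

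In this paper we show that one curve is enough. The trace along an arbitrary non-contractible closed curve leaves only finitely many possibilities, in a given genus and up to diffeomorphisms, for the Riemann surface, the Hopf differential and the whole family $\lambda\mapsto[\nabla^\lambda]$; see Theorem \ref{Main}. The statement is global, and the umbilics are arbitrary. It implies that Heller's theorem holds when a single trace function is constant, and that such a deformation is automatically isomonodromic. Uniqueness fails because of coverings. We do not know whether coverings are the only source of ambiguity; see Remark \ref{sharp}.

The information sits in the exponentially small terms of the trace. We show that these terms are well defined, that they record the positions of the umbilics as seen from the curve, and that they cannot cancel (Proposition \ref{expansion}). A compactness argument then recovers the flat surface (Lemma \ref{flat}), and a factorization argument recovers the other traces (Lemma \ref{others}).

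Several ingredients adapt known ideas. The local analysis is the WKB method \cite{O,V}, with the rescaling at zeros used in \cite{LTW}. Abelianization is due to Gaiotto, Moore and Neitzke \cite{GMN}; for closed surfaces see \cite{Bo,Fe}. The absence of cancellation is an instance of the positivity of traces in shear coordinates \cite{FG}. Lemma \ref{quasi} is a simple case of the quasi-analyticity arguments of \cite{RS,I}.

\section{The associated family and the expansion of its traces}

Let $M$ be a compact connected Riemann surface of genus $g\geq2$. We use the normalization of \cite{He3}.

\begin{The}[\cite{H,B,He1}]\label{family}
A conformal CMC immersion $f\colon M\to S^3$ determines a spin bundle $S$ and a family of flat $\SL(2,\C)$-connections
\begin{equation}\label{assoc}
\nabla^\lambda=\begin{pmatrix}\nabla^{S^*}&-\frac i2Q^*+\frac1{2}\lambda^{-1}\\-\frac i2Q-i\lambda\vol&\nabla^S\end{pmatrix},\qquad\lambda\in\C^*,
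\end{equation}
on $S^*\oplus S$, where $Q$ is the holomorphic Hopf differential. The connection $\nabla^\lambda$ is irreducible for generic $\lambda$.
\end{The}

We have $Q\not\equiv0$, since $M$ does not cover a round sphere. Put $x=\lambda^{-1/2}$ and $q=-\frac i4Q$. A diagonal gauge transformation takes \eqref{assoc} to
\begin{equation}\label{normal}
\nabla^x=\nabla_0+x\begin{pmatrix}0&1\\q&0\end{pmatrix}+x^{-1}\Xi,
\end{equation}
where $\nabla_0$ is a smooth diagonal connection and $\Xi$ is a smooth $1$-form. Only flatness and the form \eqref{normal} will be used. We write $\Delta_\gamma(x)$ for the trace of the monodromy along a closed curve $\gamma$. It is holomorphic on $\C^*$ and $O(e^{C|x|})$ at infinity. We write $W$ for the determinant on $S^*\oplus S$.

The differential $q$ defines a singular flat metric. Up to a constant gauge, replacing $x$ by $e^{i\theta}x$ amounts to replacing $q$ by $e^{2i\theta}q$. So we may declare any direction to be horizontal, and then let $x\to+\infty$ along the real axis. A direction is \emph{generic} if no saddle connection is parallel or perpendicular to it. This excludes countably many directions, and the horizontal direction will always be generic. A \emph{prong} is a horizontal ray issuing from a zero of $q$. There are at most $12g-12$ prongs. We need the following standard facts \cite{St,MT}.

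\begin{enumerate}[(F1)]
\item Every non-trivial free homotopy class contains a geodesic made of saddle connections, with angles at least $\pi$ on both sides at each zero. Only finitely many classes have length below a given bound.
\item Every horizontal half-leaf which does not end in a zero is dense. A non-empty open set meets every sufficiently long horizontal segment.
\end{enumerate}

It follows that from every transversal segment, and to either side, some horizontal ray runs into a zero. Otherwise the middle ray would stay away from the zeros.

\subsection{The ring of coefficients}

A function is \emph{negligible} if it is $O(e^{-c|x|})$ for some $c>0$. For small $\eta>0$ consider the sectors
\[\Sigma_\pm=\{|x|\geq x_0,\ -\eta\leq\pm\arg x\leq\tfrac\pi2+\eta\}.\]
A function $F$ of large real $x$ belongs to $\cA_R$, $R>0$, if for some $x_0,\eta$ there are holomorphic functions $F_\pm$ on $\Sigma_\pm$ which have a finite limit as $x\to\infty$ in $\Sigma_\pm$ and satisfy $F_\pm-F=O(e^{-Rx})$ on the real axis. This is a ring. Elements with non-zero limit are invertible, and elements with limit $1$ have real powers with limit $1$. Let $\cB$ be the quotient of $\bigcup_R\cA_R$ by the negligible functions. The limit is a homomorphism $\cB\to\C$.

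\begin{Lem}\label{quasi}
\begin{enumerate}[(i)]
\item A negligible $F\in\cA_R$ is $O(e^{-rx})$ for every $r<R$.
\item $\cB$ is an integral domain.
\item Suppose that a finite sum $\sum_ZF_Ze^{Zx}$, with $F_Z\in\cA_R$ and distinct $Z\in\C$, $\Re Z\leq\ell$, is $O(e^{(\ell-R)x})$. Then $F_Z$ is negligible whenever $\Re Z>\ell-R$.
\end{enumerate}
\end{Lem}

\begin{proof}
We use the following form of the Phragm\'en--Lindel\"of principle. If a bounded holomorphic function on a sector of opening less than $\pi$ is negligible on one boundary ray, then it is negligible on every closed subsector omitting the other one.

Let $F\in\cA_R$ and $r<R$. By the two-constants theorem, $e^{rx}(F_+-F_-)$ is negligible on a thin sector around the real axis. Hence, for large $x_1$,
\[C(x)=\frac1{2\pi i}\int_{x_1}^\infty\frac{e^{rt}(F_+-F_-)(t)}{t-x}\,dt\]
is bounded on both sides of the cut in the half-plane $\Re x\geq x_1+1$. By Plemelj's formula, the functions $F_\pm-e^{-rx}C$ on $\pm\Im x>0$ glue to a bounded holomorphic function $G$ on this half-plane. On the real axis $G-F=O(e^{-rx})$.

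(i) If $F$ is negligible, then $F_\pm$ is negligible on the closed quadrant in $\Sigma_\pm$. So $e^{rx}G$ is bounded on two rays of arguments $\pm\varphi$, with $\varphi<\frac\pi2$ close to $\frac\pi2$. It has exponential type between them, and is therefore bounded.

(ii) The number $a=-\limsup_{x\to+\infty}x^{-1}\log|G(x)|\in[0,\infty]$ is the exponent of the factor $e^{-ax}$ in the canonical factorization of $G$ \cite[Chapter 1]{dB}. It is therefore additive under products. Moreover, $F$ is negligible exactly when $a>0$.

(iii) Fix $r<R$. By (i), the terms with negligible coefficients are $O(e^{(\ell-r)x})$, and we discard them. Suppose that a remaining exponent has real part greater than $\ell-r$. Among the remaining exponents of largest real part, let $Z_0$ have the smallest imaginary part. The function
\[\sum_{\Re Z=\Re Z_0}F_{Z,+}\,e^{(Z-Z_0)x}\]
is bounded on the first quadrant and negligible on the real axis. So it is negligible on the ray $\arg x=\frac\pi4$. On that ray the terms with $Z\neq Z_0$ are negligible, hence so is $F_{Z_0,+}$. Using the sector $-\eta\leq\arg x\leq\frac\pi4$, we see that $F_{Z_0}$ is negligible, a contradiction.
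\end{proof}

\subsection{Local solutions}\label{local}

Let $p$ be a point of the universal cover at which $q$ has order $k\geq0$. Put
\[m=k+2,\qquad[n]=\frac{\sin(n\pi/m)}{\sin(\pi/m)}.\]
Number the $m$ horizontal rays from $p$ counterclockwise by $j\in\Z$, with period $m$. Let $H_j$ be the sector between the rays $j$ and $j+1$. Let $w_j$ be the flat coordinate, $dw_j^2=q$, which vanishes at $p$ and is positive on the ray $j$. Thus $w_{j+1}=e^{-i\pi}w_j$. Choose square roots with $dw_{j+1}^{1/2}=-i\,dw_j^{1/2}$ and put
\[e_j=\sqrt{i/2}\;\bigl(dw_j^{-1/2},\,dw_j^{1/2}\bigr).\]
This is an eigenvector of $\left(\begin{smallmatrix}0&1\\q&0\end{smallmatrix}\right)$ with eigenvalue $dw_j$. We have $W(e_j,e_{j+1})=1$. Near the ray $j$ we have $e_{j+1}=-e_{j-1}$ and $e_{j+m}=-e_j$.

\begin{Lem}\label{wkb}
Let $0<d<L$ and $R=L-d$. Suppose that, up to length $L$, the horizontal rays from $p$ contain no zero other than $p$. Then there are $\delta>0$ and $\nabla^x$-parallel sections $s_j=-s_{j+m}$ with the following properties.
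\begin{enumerate}[(i)]
\item At every point of
\[U_j=\{|\Re w_j|<d,\ |\Im w_j|<\delta\}\setminus(-\infty,0]\]
the vector $e^{xw_j}s_j$ has components in $\cA_R$ and limit $e_j$. For $k=0$ the slit can be omitted.
\item $W(s_i,s_j)$ belongs to $\cA_R$ and has limit $[j-i]$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose $\delta$ such that the $2\delta$-neighborhood of the rays of length $L$ contains no other zero. Write $w=w_j$. In the frame $(e_j,e_{j+1})$ the connection form is
\[x\diag(1,-1)\,dw+B+x^{-1}C,\]
where $B$ is off-diagonal because $\nabla_0$ is diagonal. Near $p$ we have $q=z^kdz^2$ and $|z|\asymp|w|^{2/m}$. So $B=O(|w|^{-1})$, while $C$ and the first derivatives of $B$ are $O(|w|^{-2})$. For $k=0$ the negative powers of $|w|$ can be omitted, here and below.

Along a straight segment, a gauge transformation $1+O(|xw|^{-1})$ removes $B$ and leaves an error $O(|x|^{-1}|w|^{-2})$. Consider a path of at most two segments along which $\Re(xw)$ decreases, and a parallel section $s$ with $e^{xw}s=e_j$ at its initial point. The Volterra equation for $e^{xw}s$ has a propagator bounded by $1$. Hence, in our frame,
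\begin{equation}\label{LG}
e^{xw}s=e_j+O(\kappa),\qquad\kappa=|x|^{-1}\Bigl(\sup|w|^{-1}+\int|w|^{-2}|dw|\Bigr),
\end{equation}
as long as $\kappa$ is small.

Let $s_j^\pm$ be the section obtained from the initial point $w=L\mp i\delta$. Every point with $|\Re w|<L$ and $|\Im w|<\delta$ off the slit can be reached from there by at most two segments which avoid the slit and run strictly to the left and strictly upwards (for $+$) or downwards (for $-$). For small $\eta$ and $x\in\Sigma_\pm$, the function $\Re(xw)$ decreases along such a path. So at each of these points $e^{xw}s_j^\pm\to e_j$ as $x\to\infty$ in $\Sigma_\pm$. We rescale $s_j^\pm$, by a factor tending to $1$, such that the $e_j$-component of $e^{xw}s_j^\pm$ equals $1$ at $w=i\delta/2$.

Next substitute $z=|x|^{-2/m}\xi$ and apply the constant diagonal gauge which takes $e_j$ to the corresponding vector for $\xi^kd\xi^2$. As $x\to\infty$ with $\arg x\to\varphi$, the connections converge locally uniformly to
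\[d+e^{i\varphi}\begin{pmatrix}0&1\\\xi^k&0\end{pmatrix}d\xi,\]
since the other terms are $O(|x|^{-2/m})$. On the segment from $L\mp i\delta$ to $0$, \eqref{LG} holds with $\kappa=O(|xw|^{-1})$. So the rescaled $s_j^\pm$ are locally bounded. Every limit is the unique solution of the limit equation which is asymptotic to $e^{-xw_j}e_j$ in that direction; here $xw_j$ is regarded as a function of $\xi$ and $\varphi$. The first component of this solution is a multiple, independent of $j$, of $\xi^{1/2}K_{1/m}(xw_j)$. The Bessel identity
\[K_\nu(e^{i\pi}t)+K_\nu(e^{-i\pi}t)=2\cos(\pi\nu)K_\nu(t)\]
shows that the limits satisfy $s_{j-1}+s_{j+1}=[2]s_j$, and their asymptotics give $W(s_j,s_{j+1})=1$. Hence $W(s_i^\pm,s_j^\pm)\to[j-i]$ in $\Sigma_\pm$.

Finally let $x$ be real and $d<L'<L$. Evaluation at $w=L'$ gives $W(s_j^+,s_j^-)=O(e^{-2L'x})$. Thus $s_j^-=as_j^++bs_{j+1}^+$ with $b=O(e^{-2L'x})$, and the normalization gives $a-1=O(e^{-2L'x})$. At each point of $U_j$ we have $s_{j+1}^+=O(e^{dx})$. In the closure of $H_j$ this follows from \eqref{LG}, and in $H_{j-1}$ we write $s_{j+1}^+$ as a bounded combination of $s_{j-1}^+$ and $s_j^+$. Therefore $e^{xw}(s_j^--s_j^+)$ and $W(s_i^-,s_j^-)-W(s_i^+,s_j^+)$ are $O(e^{-2(L'-d)x})$. Take $L'$ close to $L$ and $s_j=s_j^+$.
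\end{proof}

We call the data of Lemma \ref{wkb} a \emph{chart}. Let $\hat M$ be the double cover of $M\setminus\{q=0\}$ on which $dw=\sqrt q$ is defined. Suppose that $s,s'$ come from two charts, and are multiplied by exponentials such that $e^{xw}s$ and $e^{xw}s'$ have non-zero limits near a point of $\hat M$. Evaluating the constant $W(s,s')$ slightly further to the right shows that
\begin{equation}\label{negl}
W(e^{xw}s,e^{xw}s')\ \text{ is negligible at this point.}
\end{equation}
So the two vectors span the same line over $\cB$. Their ratio is locally constant, being a quotient of Wronskians with a third solution. These vectors are therefore the flat frames of a local system $\cL$ of free $\cB$-modules of rank one on $\hat M$. The pairing $W$ identifies its fiber on the opposite sheet with the dual $\cL^*$.

For the prong $j$ of a zero we define the \emph{Stokes section}
\[\sigma_j=\rho_j\,(e^{xw_j}s_j)^{\otimes2},\qquad\rho_j=\frac{W(s_{j-1},s_{j+1})}{W(s_{j-1},s_j)W(s_j,s_{j+1})}.\]
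It is a flat section of $\cL^2$ along the prong, with limit $[2]\,e_j^{\otimes2}\neq0$. It does not depend on the chart: by \eqref{negl}, another chart replaces $s_i$ by a unit multiple of $s_i$ plus a negligible multiple of $s_{i+1}$. The identity
\begin{equation}\label{jump}
\frac{s_{j-1}}{W(s_{j-1},s_j)}=\rho_js_j-\frac{s_{j+1}}{W(s_j,s_{j+1})}
\end{equation}
says that, in flat frames of $\cL\oplus\cL^*$, the change of basis across the prong is unipotent with off-diagonal entry $\sigma_j$.

\subsection{Monodromy}

Represent a non-contractible curve $\gamma$ by a geodesic as in (F1), and parametrize it by vertical length $y\in\R/h\Z$. Develop it to a polygon $w\colon\R\to\C$ with $dw^2=\gamma^*q$ and $\Im w(y)=y$. Put
\[Z_\gamma=w(h)-w(0),\qquad\ell=\int_0^h|d\Re w|.\]

A parameter $y$ is a \emph{mark} if $\gamma(y)$ is a zero (then $y$ is a \emph{vertex}) or lies on a prong. In the second case $y$ is a \emph{left} or \emph{right mark}, according to the side on which the zero lies. Its \emph{depth} $d_y$ is the distance to the zero along the prong, and its \emph{position} is $\omega_y=w(y)-d_y$ for a left mark and $\omega_y=w(y)+d_y$ for a right mark. At a vertex, $d_y=0$ and $\omega_y=w(y)$. Only finitely many marks have depth below a given bound. Left marks and right marks are both dense.

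At the zero of a mark, number the prongs such that $\gamma$ passes from $H_0$ to $H_j$ with $1\leq j\leq m-1$. At a vertex this is possible because both angles are at least $\pi$. A left mark has $j=1$, and a right mark has $j=m-1$. Put
\[T_y=\begin{pmatrix}[j]&[j+1]\\{}[j-1]&[j]\end{pmatrix},\]
with rows and columns indexed by $-,+$. All entries are non-negative. The diagonal ones are positive, and they equal $1$ unless $y$ is a vertex.

A \emph{state} is a function $\eps\colon\R/h\Z\to\{\pm1\}$ with finitely many jumps, all of them at marks, whose weight
\[c(\eps)=\prod_yT_y\bigl(\eps(y^+),\eps(y^-)\bigr)\]
is non-zero, and hence positive. Thus $\eps$ can jump from $+$ to $-$ exactly at the marks with $j\neq m-1$, and from $-$ to $+$ exactly at those with $j\neq1$. The \emph{exponent} of $\eps$ is
\begin{equation}\label{exponent}
Z(\eps)=\int_0^h\eps\,dw-2\sum_{\text{jumps }y}d_y.
\end{equation}
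If $\eps$ is not constant, then $Z(\eps)=Z_\gamma-2\sum(\omega_b-\omega_a)$, summed over the maximal intervals $(a,b)$ on which $\eps=-1$. Let $E$ be the set of all exponents. By \eqref{exponent}, it is infinite and has finitely many elements in every right half-plane.

To each state we attach $F_\eps\in\cB$ as follows. Multiply the transport in $\cL$ along the arcs where $\eps=-1$, the transport in $\cL^*$ along the other arcs, and the Stokes sections at the jumps which are not vertices. At each vertex insert the appropriate entry of the change of basis from $H_0$ to $H_j$. By \eqref{jump}, this change of basis is a product of unipotent matrices with entries $\sigma_1,\dots,\sigma_j$. So $F_\eps$ depends only on the isomorphism class of $(\cL,\sigma)$.

\begin{Pro}\label{expansion}
For every $R>0$ there are representatives $F_\eps\in\cA_R$ such that
\begin{equation}\label{trace}
\Delta_\gamma(x)=\sum_{\Re Z(\eps)>\ell-R}F_\eps(x)\,e^{Z(\eps)x}+O(e^{(\ell-R)x}).
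\end{equation}
The limit of $F_\eps$ is $\pm c(\eps)$, with a sign independent of $\eps$. The function $\Delta_\gamma$ determines the set $E$ and the elements
\[F_Z=\sum_{Z(\eps)=Z}F_\eps\in\cB,\qquad Z\in E.\]
\end{Pro}

\begin{proof}
Around each mark of depth at most $R+2$ use a chart centered at its zero, with $d=R+3$ and $L=2R+4$. Around every other parameter $y$ use a chart centered at $\gamma(y)$, with $d=1$ and $L=R+2$. Divide $\R/h\Z$ into finitely many intervals, each within one chart, such that the marks of depth at most $R+2$ are interior points of intervals which use their own charts.

Consider such an interval $[y',y'']$, and let $\omega$ be the position of the center of its chart. Use the basis $(s_1,s_0)$ at $y'$ and the basis $(s_j,-s_{j+1})$ at $y''$, where $j=1$ if the center is not a zero. The corresponding frames $(e_1,e_0)$ and $(e_j,e_{j-1})$ are continuations of each other along $\gamma$. At a vertex we take this as the definition of continuation. After a full turn the frame returns up to a sign. In these frames the parallel transport from $y'$ to $y''$ is exactly
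\[\Psi''\,\Lambda(w(y'')-\omega)\;T\;\Lambda(\omega-w(y'))\,\Psi'^{-1},\qquad\Lambda(w)=\diag(e^{-xw},e^{xw}).\]
Here $\Psi',\Psi''$ are matrices over $\cA_{R+1}$ with limit $1$, and $T$ is defined by $(s_1,s_0)=(s_j,-s_{j+1})T$. By Lemma \ref{wkb}(ii), $T$ has entries in $\cA_{R+1}$ and limit $T_y$. The entries which vanish in $T_y$ vanish identically, since $s_1=s_j$ for $j=1$ and $s_0=-s_{j+1}$ for $j=m-1$. If the center is not a zero, then $T=1$.

Multiply these matrices and take the trace. We get a finite sum of terms $Fe^{Zx}$ with $F\in\cA_{R+1}$, indexed by sign functions which may jump at the chosen marks and at the division points. Formula \eqref{exponent}, with depth $0$ at the division points, shows that $\Re Z\leq\ell$ for all of them.

At a division point, the off-diagonal entries of the change of charts are negligible by \eqref{negl}, and the diagonal entries are the transition functions of $\cL$ and $\cL^*$. By Lemma \ref{quasi}(i), the terms which jump at a division point are therefore $O(e^{(\ell-R)x})$. The other terms correspond to the states whose jumps have depth at most $R+2$. By \eqref{jump} their coefficients represent $F_\eps$, and their limits are $\pm c(\eps)$. The omitted states have $\Re Z(\eps)<\ell-R$. This proves \eqref{trace}.

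If two surfaces and curves have the same trace function, subtract their expansions and apply Lemma \ref{quasi}(iii) with $R\to\infty$. Since the weights are positive, $F_Z$ has a non-zero limit for every $Z\in E$. So the sets $E$ and the elements $F_Z$ agree.
\end{proof}

\section{The Riemann surface structure and the remaining traces}

We first show that the exponents alone leave finitely many possibilities for the flat surface and the curve.

\begin{Lem}\label{flat}
Let $(M_n,q_n,\gamma_n)$ be a sequence of Riemann surfaces of genus $g$ with non-zero holomorphic quadratic differentials and non-trivial free homotopy classes. Suppose that the horizontal directions are generic and that the set $E$ is the same for all $n$. Then infinitely many of the triples are isomorphic.
\end{Lem}

\begin{proof}
\emph{Step 1: the marks stabilize.} The number $Z_\gamma$ is the element of $E$ with the largest imaginary part, namely $h$. Moreover $\ell=\max\Re E$, because $\eps=\operatorname{sign}(d\Re w/dy)$ is a state. Indeed, a jump from $+$ to $-$ at a vertex with $j=m-1$, or from $-$ to $+$ at a vertex with $j=1$, would force an angle less than $\pi$. So $Z_\gamma$, $h$ and $\ell$ are independent of $n$.

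Fix $Z_0\in E\setminus\{\pm Z_\gamma\}$. A state with exponent $Z_0$ jumps from $+$ to $-$ at some mark $a_n$ and from $-$ to $+$ at another mark $b_n$. Their depths are at most $\frac12(\ell-\Re Z_0)$. Normalize the parametrization and the polygon by $\omega_{a_n}=0$, and take parameters in $[0,h)$.

If $a\neq b$ are marks which allow these two kinds of jump, then the function which is $-1$ exactly on $(a,b)$ is a state. Hence
\[Z_\gamma-2(\omega_b-\omega_a)\in E\cap\{\Re Z\geq-\ell-2d_a-2d_b\},\]
where $b$ is taken in $(a,a+h)$. The set on the right is finite. Every mark allows at least one kind of jump, so we can pair it with $a_n$ or with $b_n$. It follows that for every $D$ the positions of all marks of depth at most $D$ lie in a finite set independent of $n$.

Distinct marks have distinct positions. After passing to a subsequence, the polygon $w$ is therefore constant, and for every $D$ the set of marks of depth at most $D$, with their positions, is eventually constant. This defines a set of limit marks. If there were only $N$ of them, then $E$ would have at most $2^N$ elements. So some edge $\tau$ of the polygon carries infinitely many limit marks.

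\emph{Step 2: the surfaces stabilize.} The edge $\tau$ is an embedded open segment in each $M_n$. The first intersections of the prongs with $\tau$ cut the two sides of $\tau$ into at most $12g-10$ intervals. By (F2), the horizontal first return map pairs these intervals and decomposes $M_n$ into parallelograms. Pass to a subsequence along which the combinatorics is constant and the horizontal width of each parallelogram either is bounded or tends to infinity. Call the parallelogram \emph{short} in the first case and \emph{long} in the second.

Each horizontal side of a parallelogram contains exactly one zero. So the corners of a short parallelogram are endpoints of $\tau$ or marks of bounded depth, and its width is a sum of two such depths. By Step 1, we may assume that the short parallelograms, the zeros on their sides, and their attachment to $\tau$ are independent of $n$.

Suppose that there is a long parallelogram, and fix one index $n_0$. A horizontal segment in $M_{n_0}$ which passes only through short parallelograms misses a non-empty open set. By (F2) it crosses at most $N$ parallelograms, for some $N$. The same bound then holds in every $M_n$. So every prong meets $\tau$ at most $N+1$ times before it enters a long parallelogram. Hence $\tau$ carries at most $(12g-12)(N+1)$ limit marks, a contradiction.

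Thus all parallelograms are short, and the surfaces $(M_n,q_n)$ are isomorphic. The curves $\gamma_n$ have length at most $\ell+h$, so by (F1) infinitely many of them are homotopic.
\end{proof}

\subsection{The Stokes data}

Now fix $M$, $q$ up to the rotations of Section 2, $\gamma$, the spin bundle $S$ and a function $\Delta$. Let $\cF$ be the set of all flat families \eqref{normal} with these data and with $\Delta_\gamma=\Delta$. Fix a saddle connection $\tau$ of $\gamma$, and a short open interval $I$ of directions which contains no direction of a saddle connection of $\gamma$. The horizontal direction will be chosen in $I$. Changing the sign of all $F_\eps$ if necessary, we assume that their limits are positive.

Remove small discs around the zeros from $\hat M$. On the boundary, consider the arcs through which the rays from the zeros with directions in $I$ or $I+\pi$ leave the discs. Let $\Gamma$ be the first homology group relative to these arcs. It is finitely generated and independent of the choice of horizontal direction in $I$. The Stokes sections and their duals trivialize $\cL^2$ over the arcs. So each member of $\cF$ defines a holonomy homomorphism
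\[Y\colon\Gamma\to\cB^*.\]

An oriented saddle connection $\beta$ with direction in $I$ has a class in $\Gamma$, and $Y(\beta)$ is the pairing of the Stokes sections at its two ends. Similarly, a left mark $a$ and a right mark $b$ on $\tau$ define a class $(a,b)$, represented by their two prongs and a piece of $\tau$. We have $Y(a,b)=\langle\sigma_a,\sigma_b\rangle$.

\begin{Lem}\label{saddle}
Let $\beta$ be a saddle connection with direction $\theta\in I$ which crosses $\tau$. There is $\alpha_0>0$ with the following property. If the horizontal direction is a generic $\theta-\alpha\in I$ with $0<\alpha<\alpha_0$, then $Y(\beta)$ takes finitely many values on $\cF$.
\end{Lem}

\begin{proof}
Let $v$ be a point of the parameter circle of $\gamma$. From $\gamma(v)$ follow the line parallel to $\beta$ to the left, continuing at each zero with angle $\pi$ on the lower side. The zeros met form the \emph{left chain} of $v$. The \emph{right chain} is defined in the same way, with angle $\pi$ on the upper side. At a vertex, the left chain starts in $H_0$ and the right chain starts in $H_j$. A chain is either finite or runs periodically along the boundary of a cylinder.

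With a formal variable $u$, put $A_v=\sum_ia_iu^{t_i}$. Here $t_i$ is the distance along the left chain to its $i$th zero, and $a_i$ is the Stokes section of the prong of that zero which points back towards $\gamma(v)$, transported to $\gamma(v)$ just below the chain. Define $B_v$ from the right chain in the same way. In the frames given by a chart at $\gamma(v)$, all coefficients have positive limits. Put
\[J_v=1+\nu_1A_v+\nu_2B_v+\nu_3A_vB_v.\]
If $v$ is not a vertex, then $(\nu_1,\nu_2,\nu_3)=(0,0,1)$. At a vertex, the $\nu_i$ are the entries $(+,-)$, $(-,+)$ and $(-,-)$ of the change of basis, divided by its entry $(+,+)$. Each $\nu_i$ either vanishes or has a positive limit, and $\nu_3$ has limit $1$. We have $J_v=1$ unless $v$ is a vertex or $\gamma(v)$ lies on a saddle connection parallel to $\beta$. So the product $J=\prod_vJ_v$ is finite. We omit the factors equal to $1$.

We claim that, for any given $t_0$ and all sufficiently small $\alpha$,
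\begin{equation}\label{product}
\sum_{0\leq t\leq t_0}F_{Z_\gamma-2te^{i\alpha}}\,u^t\equiv F_{Z_\gamma}\,J
\end{equation}
modulo powers $u^t$ with $t>t_0$. Here $F_Z=0$ for $Z\notin E$. By \eqref{exponent}, a state contributing to the left side has jumps of uniformly bounded depth, and equals $-1$ on a set of length at most $t_0\sin\alpha$. Only finitely many saddle connections have bounded length. So for small $\alpha$ the marks of bounded depth are the vertices and the zeros at bounded distance in the chains. They form finitely many clusters which shrink to distinct points $v$. In each cluster the left chain lies below $v$ and the right chain lies above $v$. Hence the state has at most one negative interval in each cluster, and no others. This interval begins in the left chain or at the vertex, and ends in the right chain or at the vertex. Conversely, every such choice of total length $t$ along the chains has exponent $Z_\gamma-2te^{i\alpha}$. The choices in different clusters are independent, and the definition of $F_\eps$ gives \eqref{product}.

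For a periodic chain, $A_v$ is a finite sum divided by $1-\mu u^L$. Here $L$ is the circumference of the cylinder, and $\mu$ is the holonomy of $\cL^2$ around it, which has limit $1$. The same holds for $B_v$. Clearing these denominators we write
\[J_v=N_v/P_v,\qquad J=N/P,\qquad N=\prod_vN_v,\quad P=\prod_vP_v.\]
If we pass to the limit in the coefficients of $N_v$ and put $u=1$, we get a positive number. Indeed, each of the four summands contributes a non-negative amount. The last one contributes a positive amount if both chains are non-empty. If only one chain is non-empty, then the corresponding $\nu_i$ is non-zero, since $J_v\neq1$.

The exponents of $u$ in $N$ and $P$ are bounded by a number $t_1$ which depends only on the flat geometry. Choose $\alpha_0$ such that \eqref{product} holds with $t_0=2t_1$. Fix one member of $\cF$ and denote its data by primes. By Proposition \ref{expansion}, the left side of \eqref{product} and the unit $F_{Z_\gamma}$ are the same for all members. Therefore
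\[NP'=N'P.\]
Let $1-\mu u^L$ be a factor of $P$, and substitute $u^t=\mu^{-t/L}$. Then $P$ becomes $0$, while $N$ becomes an element with positive limit. So $P'$ becomes $0$. As $\cB$ is a domain, $\mu=\mu'^{L/L'}$ for some factor $1-\mu'u^{L'}$ of $P'$. Hence there are finitely many possibilities for all $P_v$, and then for $N$.

The exponents of $u$ lie in a finitely generated subgroup of $\R$. Its group ring over the fraction field of $\cB$ is a unique factorization domain. Each $N_v$ divides $N$ and has lowest term $1$. So there are finitely many possibilities for $N_v$, and hence for $J_v$. If $v$ is a crossing of $\tau$ with $\beta$, then the lowest non-constant term of $J_v$ is $Y(\beta)u^{|\beta|}$.
\end{proof}

\begin{Lem}\label{others}
On $\cF$ there are only finitely many possibilities for the collection $(\Delta_{\gamma'})_{\gamma'\in\pi_1(M)}$.
\end{Lem}

\begin{proof}
\emph{Step 1: choice of the direction.} For a non-empty open interval $I'\subset I$, let $\Gamma(I')\subset\Gamma\otimes\mathbb Q$ be spanned by the saddle connections which cross $\tau$ and have direction in $I'$. Choose $I_1$ such that $\Gamma(I_1)$ has minimal dimension. Then $\Gamma(I')=\Gamma(I_1)$ for all $I'\subset I_1$.

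We can therefore choose a basis $\beta_1,\dots,\beta_n$ of $\Gamma(I_1)$ inductively, such that $\beta_i$ crosses $\tau$ and has direction $\theta_i\in I_i$, where
\[I_{i+1}=I_i\cap(\theta_i-\alpha_0(\beta_i),\,\theta_i).\]
Take a generic direction in $I_{n+1}$ as the horizontal one. By Lemma \ref{saddle}, each $Y(\beta_i)$ takes finitely many values on $\cF$. An element of the domain $\cB$ has finitely many roots of a given order. So there are finitely many possibilities for the restriction of $Y$ to the preimage $\Gamma_1\subset\Gamma$ of $\Gamma(I_1)$.

\emph{Step 2: every class $(a,b)$ lies in $\Gamma_1$.} Take $D$ large, and consider two consecutive marks among those on $\tau$ of depth at most $D$. The strip between them contains no zero within horizontal distance $D$ of $\tau$. If one is a left mark and the other a right mark, then their zeros are joined by a saddle connection crossing $\tau$. If both are left marks, then both zeros are joined in this way to the zero of a right mark of least depth between them. The case of two right marks is symmetric.

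As $D\to\infty$, the gaps between consecutive marks tend to $0$, while the depths of the marks on $\tau$ are bounded below. So for large $D$ all these saddle connections have directions in $I_1$. They connect any left mark $a$ to any right mark $b$ of depth at most $D$ by an alternating chain. The class $(a,b)$ is the alternating sum of their classes.

\emph{Step 3: the values $Y(a,b)$ determine all traces.} Suppose that two members of $\cF$, with data $(\cL,\sigma)$ and $(\cL',\sigma')$, have the same values $Y(a,b)$. Along each prong there is a unique flat isomorphism $\cL\to\cL'$ whose limit is the identity and whose square maps $\sigma$ to $\sigma'$. On the opposite sheet we use its inverse dual. The equality of all $\langle\sigma_a,\sigma_b\rangle$ says that, over $\tau$, these are the restrictions of a single flat isomorphism. By (F2), every point of $M\setminus\{q=0\}$ has a neighborhood which flows horizontally to a neighborhood of a point of $\tau$. So the isomorphisms along the prongs extend to a global isomorphism $(\cL,\sigma)\cong(\cL',\sigma')$ compatible with duality.

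For every non-contractible curve $\gamma'$, the two members now have the same coefficients $F_\eps$. By \eqref{trace} and Lemma \ref{quasi}(i), the difference of their traces along $\gamma'$ is $O(e^{-Rx})$ on the positive axis for every $R$. It is holomorphic and of exponential type in a right half-plane, so it vanishes by the Phragm\'en--Lindel\"of principle.
\end{proof}

\subsection{CMC surfaces with one trace function in common}

Consider pairs $(f,\gamma)$ of a compact CMC surface and a non-contractible closed curve on it. We call two pairs \emph{equivalent} if there is a biholomorphism between the induced Riemann surfaces which identifies the Hopf differentials, the free homotopy classes of the two curves, and the traces of the monodromy of $\nabla^\lambda$ along all closed curves for all $\lambda\in\C^*$. By Theorem \ref{family}, the two associated families are then gauge equivalent for generic $\lambda$.

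\begin{The}\label{Main}
Let $g\geq2$ and let $\Delta\colon\C^*\to\C$ be a function. Up to equivalence, there are only finitely many pairs $(f,\gamma)$ such that $f\colon M\to S^3$ is a compact CMC surface of genus $g$ and the monodromy of $\nabla^\lambda$ along the non-contractible curve $\gamma$ has trace $\Delta(\lambda)$ for all $\lambda$.
\end{The}

\begin{proof}
Suppose that $(f_n,\gamma_n)$ is an infinite sequence of inequivalent such pairs. Choose a direction which is generic for all $q_n$. By Proposition \ref{expansion}, the set $E$ is independent of $n$. By Lemma \ref{flat}, we may assume that the Riemann surface, the Hopf differential and the curve are independent of $n$. There are finitely many spin bundles, so we may assume the same for $S$. By Lemma \ref{others}, two of the pairs are equivalent, a contradiction.
\end{proof}

\begin{Cor*}
Let $f_t\colon M\to S^3$ be a smooth family of CMC immersions of a compact oriented surface of genus $g\geq2$, with $t$ in an interval. Suppose that the trace of the monodromy of ${}^t\nabla^\lambda$ along one non-contractible closed curve is independent of $t$ for generic $\lambda$. Then the point of Teichm\"uller space, the Hopf differential and the traces along all closed curves are independent of $t$.
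\end{Cor*}

\begin{proof}
By holomorphy the hypothesis holds for all $\lambda$. The mapping class group is countable. So Theorem \ref{Main} shows that the induced point in the bundle of quadratic differentials over Teichm\"uller space takes countably many values, and so does each trace at each $\lambda$. These quantities depend continuously on $t$, and are therefore constant.
\end{proof}

\begin{Rem}
We have not used the triviality of $\nabla^\lambda$ at any spectral parameter. So the theorem and the corollary hold for all solutions of the Gauss--Codazzi equations, that is, for CMC surfaces with periods. By the Lawson correspondence they also hold for compact CMC surfaces in $\R^3$ and $\mathbb H^3$. In this generality the assumption $g\geq2$ is necessary: for the constant solution on $\C/(\Z+\varpi\Z)$, the monodromy along $[0,1]$ does not depend on $\varpi$.
\end{Rem}

\begin{Rem}
By \cite[Theorem 7]{He2}, surfaces with the same conformal structure and the same family $[\nabla^\lambda]$ are related by dressing. Thus one trace function determines a compact CMC surface of given genus and mean curvature up to isometries, dressing and finitely many choices.
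\end{Rem}

\begin{Rem}\label{sharp}
Finiteness cannot be improved to uniqueness, or even to a bound independent of $g$. Start with any pair $(f,\gamma)$ and a prime $n$. The curve $\gamma$ lifts to at least $n^2$ cyclic unbranched coverings of degree $n$, and the lifted pairs have the same genus and the same trace function. Let $G$ be the group of automorphisms of the universal cover which preserve $Q$. It is discrete, so $\pi_1(M)$ has finite index $N$ in $G$. Equivalent coverings have fundamental groups which are conjugate in $G$, and a normal subgroup of $\pi_1(M)$ has at most $N$ conjugates. So we obtain at least $n^2/N$ inequivalent pairs.

It is natural to ask whether two compact CMC surfaces of genus at least two which share a trace function along non-contractible curves always have a common finite covering, as Riemann surfaces with Hopf differentials. Our argument does not decide this.
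\end{Rem}

\begin{thebibliography}{GMN}

\bibitem[B]{B} A. I. Bobenko, \emph{Constant mean curvature surfaces and integrable equations}, Russian Math. Surveys \textbf{46} (1991), no. 4, 1--45.

\bibitem[Bo]{Bo} F. Bonahon, \emph{Shearing hyperbolic surfaces, bending pleated surfaces and Thurston's symplectic form}, Ann. Fac. Sci. Toulouse Math. \textbf{5} (1996), 233--297.

\bibitem[dB]{dB} L. de Branges, \emph{Hilbert spaces of entire functions}, Prentice-Hall, 1968.

\bibitem[D]{D} D. Dumas, \emph{Holonomy limits of complex projective structures}, Adv. Math. \textbf{315} (2017), 427--473.

\bibitem[Fe]{Fe} A. Fenyes, \emph{A dynamical perspective on shear-bend coordinates}, arXiv:1510.05757.

\bibitem[FG]{FG} V. Fock, A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES \textbf{103} (2006), 1--211.

\bibitem[GMN]{GMN} D. Gaiotto, G. Moore, A. Neitzke, \emph{Wall-crossing, Hitchin systems, and the WKB approximation}, Adv. Math. \textbf{234} (2013), 239--403.

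\bibitem[He1]{He1} S. Heller, \emph{Higher genus minimal surfaces in $S^3$ and stable bundles}, J. Reine Angew. Math. \textbf{685} (2013), 105--122.

\bibitem[He2]{He2} S. Heller, \emph{A spectral curve approach to Lawson symmetric CMC surfaces of genus $2$}, Math. Ann. \textbf{360} (2014), 607--652.

\bibitem[He3]{He3} S. Heller, \emph{The asymptotic behavior of the monodromy representations of the associated families of compact CMC surfaces}, arXiv:1505.00747.

\bibitem[H]{H} N. J. Hitchin, \emph{Harmonic maps from a $2$-torus to the $3$-sphere}, J. Differential Geom. \textbf{31} (1990), 627--710.

\bibitem[I]{I} Yu. S. Il'yashenko, \emph{Finiteness theorems for limit cycles}, Amer. Math. Soc., 1991.

\bibitem[LTW]{LTW} J. Loftin, A. Tamburelli, M. Wolf, \emph{Limits of cubic differentials and buildings}, arXiv:2208.07532.

\bibitem[Ma]{Ma} W. Ma, \emph{Holonomy asymptotics along quartic differential rays}, arXiv:2608.04729.

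\bibitem[MT]{MT} H. Masur, S. Tabachnikov, \emph{Rational billiards and flat structures}, Handbook of dynamical systems 1A, North-Holland, 2002, 1015--1089.

\bibitem[O]{O} F. W. J. Olver, \emph{Asymptotics and special functions}, Academic Press, 1974.

\bibitem[RS]{RS} J.-P. Ramis, Y. Sibuya, \emph{Hukuhara domains and fundamental existence and uniqueness theorems for asymptotic solutions of Gevrey type}, Asymptotic Anal. \textbf{2} (1989), 39--94.

\bibitem[Sch]{Sch} S. Schulz, \emph{Nilpotent Higgs bundles and families of flat connections}, arXiv:2207.09581.

\bibitem[St]{St} K. Strebel, \emph{Quadratic differentials}, Springer, 1984.

\bibitem[V]{V} A. Voros, \emph{The return of the quartic oscillator. The complex WKB method}, Ann. Inst. H. Poincar\'e Sect. A \textbf{39} (1983), 211--338.

\end{thebibliography}

\end{document}
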